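\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Route}{\textsc{Route}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Vertex-Capacitated Flow Shortcuts:\\ Near-Exact Lengths and a Superpolynomial Step Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
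Haeupler, Long, Saranurak and Wang \cite{HLSW25} proved that every undirected vertex-capacitated graph has a \emph{length-constrained flow shortcut} of size $n^{1+O(\eps)}$ with congestion slack $n^{O(\eps)}$, length slack $O(1/\eps^3)$ and $2^{O(1/\eps)}$ steps. They asked whether $\poly(1/\eps)$ steps are possible, as they are for edge capacities.

We reduce the length slack from $O(1/\eps^3)$ to $1+\delta$ for any constant $\delta>0$, and keep their bounds on size, congestion slack and steps. Length slack $1+\delta$ was previously known with $n^{o(1)}$ steps.

We then answer their question in the negative. On some graphs, every flow shortcut of size $n^{1+\eps}$ and congestion slack $n^{\eps}$ needs $(1/\eps)^{\Omega(\log(1/\eps)/\log\log(1/\eps))}$ steps. This holds with arbitrary Steiner vertices and arbitrary length slack, so it separates vertex capacities from edge capacities superpolynomially.
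\end{abstract}

\tableofcontents

\section{Introduction}

A hopset adds few edges to a graph so that all distances are nearly realized by paths with few edges. Hopsets have long been a basic tool for parallel shortest paths \cite{Coh00,EN16}. Flow shortcuts play the same role for multi-commodity flows, where congestion must be preserved together with length. They grew out of the theory of length-constrained expanders \cite{HRG22}, and they underlie fast algorithms for multi-commodity flow \cite{HHL24} and parallel minimum cost flow \cite{HJL25}.

\begin{definition}[Length-Constrained Flow Shortcut \cite{HHL24,HLSW25}]\label{def:shortcut}
Let $G=(V,E)$ be a graph and let $E'$ be a set of new edges, whose endpoints may be new (Steiner) vertices. Then $E'$ is a \emph{$t$-step flow shortcut} of $G$ with \emph{length slack} $\lambda$ and \emph{congestion slack} $\kappa$ if the following hold for every demand $D$ on $V$ and every $h$.
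\begin{itemize}
\item (Forward Mapping) If $G$ routes $D$ with congestion $1$ and length $h$, then $G\cup E'$ routes $D$ with congestion $1$, length $\lambda h$ and at most $t$ steps.
\item (Backward Mapping) If $G\cup E'$ routes $D$ with congestion $1$ and length $h$, then $G$ routes $D$ with congestion $\kappa$ and length $h$.
\end{itemize}
The \emph{size} of the shortcut is $|E'|$.
\end{definition}

\paragraph{Edge Capacities.}
Undirected edge-capacitated graphs have shortcuts of size $n^{1+O(\eps)}$ with congestion slack $n^{O(\eps)}$, length slack $O(1/\eps^3)$ and $O(1/\eps)$ steps. This is the result of \cite{HHL24}, in the form with Steiner vertices stated in \cite{HLSW25}. We omit polylogarithmic factors in this introduction.

\paragraph{Vertex Capacities.}
The main theorem of \cite{HLSW25} obtains the same size and slacks in undirected vertex-capacitated graphs, but with $2^{O(1/\eps)}$ steps. Whether $\poly(1/\eps)$ steps suffice was left open there. Haeupler, Jiang, Long, Saranurak and Wang \cite{HJL25} later achieved length slack $1+\delta$ and congestion slack $n^{o(1)}$, with an efficient parallel construction. In exchange, their number of steps is $n^{o(1)}$ instead of a constant.

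For directed graphs, even reachability shortcuts with Steiner vertices are subject to polynomial lower bounds \cite{BFH26}. Those bounds rely on edge directions and say nothing about the question above.

\subsection{Our Results}

We study the following question.
\begin{center}
\emph{At size $n^{1+\eps}$ and congestion slack $n^{\eps}$, how small can the length slack and\\ the number of steps of a vertex-capacitated flow shortcut be?}
\end{center}

\paragraph{Length Slack $1+\delta$ with Constantly Many Steps.}
Theorem~\ref{thm:upper} gives, for every vertex-capacitated graph, a shortcut with length slack $1+\delta$ and $(1/\delta)^{O(1/\eps)}$ steps. Its congestion slack is $n^{O(\eps)}/\delta$ and its size is $n^{1+O(\eps)}/\delta$. For constant $\delta$, this is the main theorem of \cite{HLSW25} over its whole range of $\eps$, with $1+\delta$ in place of $O(1/\eps^3)$. The result is existential, and we make no claim about construction time.

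\paragraph{Polynomially Many Steps Are Impossible.}
Our main technical result, Theorem~\ref{thm:lower}, gives graphs on which size $n^{1+\eps}$ and congestion slack $n^\eps$ force
\[
t\ \ge\ (1/\eps)^{\Omega\left(\log(1/\eps)/\log\log(1/\eps)\right)} .
\]
Nothing is assumed about the form of the shortcut or its length slack. Since $\eps$ is a constant and $n\to\infty$, rescaling $\eps$ extends the bound to size $n^{1+O(\eps)}\poly\log n$ and congestion slack $n^{O(\eps)}\poly\log n$. This resolves the open problem of \cite{HLSW25}.

We do not determine the optimal number of steps: a gap remains between this quasi-polynomial bound and $2^{O(1/\eps)}$. Also, our hard graphs have far more than $n^{1+\eps}$ edges, and the proof does not apply to shortcuts of size $|E|^{1+\eps}$.

\subsection{Our Techniques}

\paragraph{Previous Approach.}
The construction of \cite{HLSW25} builds an expander hierarchy with $O(1/\eps)$ levels and places stars on the clusters of neighborhood covers. A flow path jumps from its first to its last top-level vertex, and the remaining prefix and suffix are handled one level lower. The expander routing, the covers and the recursion each lose a factor $1/\eps$ in length.

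\paragraph{Upper Bound: Jumping Only Where Volume Is Stable.}
We keep this top-down scheme, but at length scale $r$ we jump only between vertices whose balls of radii about $\delta r$ and $3r$ have comparable volume. Near any point, such vertices fall into few clusters of radius about $\delta r$. We can therefore join the clusters by edges of almost exact length, as in \cite{Coh00,HJL25}. The rest of the path is cut into $O(1/\delta)$ pieces, and in each piece either the level or the volume drops. The recursion has depth $O(1/\eps)$ provided that passing to a lower level never increases volume.

For this we use a \emph{nested} hierarchy. Nested length-constrained hierarchies were introduced for edge failures in \cite{HLRS26}. Ours uses a single fractional cut per level for all length scales. We derive it from the logarithmic potential of \cite{HRG22,HLSW25} and LP duality. We round the fractional cuts at random, separately on each flow path; see \cite{Lon26} for a related use of sampling.

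\paragraph{Lower Bound: Edges That Cannot Be Bypassed.}
Our basic gadget is a variant of the \emph{matching-contractors} of Assadi, Bernstein, Langley, Lau and Wang \cite{ABL24} (see also \cite{HMT26}). It has many edge colors $\theta$. For each color there is a set of terminals that can send a unit of flow using color $\theta$, while a small vertex cut blocks all other colors. As in the Behrend-type constructions of Ruzsa--Szemer\'edi graphs \cite{Beh46,RS78,AMS12}, the colors are integer vectors of equal norm and the cuts are half-spaces.

For each terminal and each color, we switch the corresponding edges on or off at random. There are far more than $n^{1+\eps}$ switches. A small shortcut cannot know which of them are on, so it cannot safely bypass these edges. Incompressibility arguments of this kind are standard for matchings and for distances \cite{GKK12,ABL24,ABP18}, and \cite{ABP18} also combines them with recursive substitution.

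\paragraph{Lower Bound: A Cheap Recursion.}
We place two smaller gadgets in series between each terminal and its colored edges, so the number of unavoidable edges grows like the Fibonacci numbers. The difficulty is to afford many more than $\log(1/\eps)$ levels. Two features make this possible.

First, a gadget in dimension $D$ has roughly $M^D$ colors, where $M=\poly(1/\eps)$, but after sampling it needs only $(\log M)^{O(D)}$ terminals. So one level uses only an $O(\log\log M/\log M)$ fraction of the remaining exponent.

Second, the terminals of the inner gadgets enter linearly into the endpoint of a colored edge. The inner terminals that are useful for $\theta$ are then the extreme ones in direction $\theta$. This lets a small cut force the same color at every level, and no error accumulates. The recursion can run for about $\log^2M/\log\log M$ levels.

\section{Preliminaries}

\paragraph{Vertex-Capacitated Graphs.}
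Graphs are undirected and $n=|V|\ge2$. An \emph{element} is a vertex or an edge. As in \cite{HLSW25}, every element $e$ of an input graph has a length $\ell(e)$ and a capacity $u(e)$, both positive integers at most $N=\poly(n)$. The length $\ell(P)$ of a path is the sum over its vertices and edges, and its \emph{steps} are its edges. A shortcut may contain parallel edges, and its elements may have real capacities. In $G\cup E'$ the elements of $G$ keep their lengths and capacities.

\paragraph{Flows and Demands.}
A flow assigns nonnegative values to paths. The \emph{load} of an element is the total value of the paths containing it. The \emph{congestion} is the largest ratio of load to capacity, and a flow is \emph{feasible} if its congestion is at most $1$. The length and the number of steps of a flow are the maxima over its paths. A flow \emph{routes} the demand $D$ if it sends $D(a,b)$ units from $a$ to $b$ for all $a\ne b$; demand from a vertex to itself needs no flow. We freely use walks, since deleting cycles increases neither load, length nor steps.

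\paragraph{Concentration.}
Besides Chernoff bounds, we use the bounded differences inequality \cite{McD89}. Suppose $J$ is a function of independent random variables, and changing the $b$-th variable changes $J$ by at most $c_b$. Then each of the events $J\ge\Ex J+x$ and $J\le \Ex J-x$ has probability at most $\exp(-2x^2/\sum_bc_b^2)$.

\section{A Nested Hierarchy of Fractional Cuts}\label{sec:hierarchy}

\subsection{Basic Concepts}

A \emph{price function} is a map $C:V\cup E\to\mathbb R_{\ge0}$. It plays the role of the moving cuts of \cite{HLSW25}. Write
\[
|C|=\sum_{e\in V\cup E}u(e)C(e),\qquad \deg_C(v)=u(v)C(v)+\sum_{e\in E:\,v\in e}u(e)C(e),
\]
and let $C(P)$ be the total price of the elements of a path $P$. For $a\neq b$, let $\dist^\varrho_C(a,b)$ be the least price of an $(a,b)$-path of length at most $\varrho$, or $\infty$ if there is none. Set $\dist_C^\varrho(a,a)=0$. Define
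\[
W^\varrho_C(a)=\sum_{z\in V}e^{-\dist^\varrho_C(a,z)}\in[1,n],
\qquad
\mu^\varrho_C(a,z)=\frac{e^{-\dist^\varrho_C(a,z)}}{W_C^\varrho(a)} .
\]
The quantity $W_C^\varrho(a)$ is nondecreasing in $\varrho$ and nonincreasing in $C$. Concatenating paths gives
\begin{equation}\label{eq:triangle}
\dist_C^{\varrho+\varrho'}(a,z)\le\dist_C^\varrho(a,b)+\dist_C^{\varrho'}(b,z),
\qquad
W_C^{\varrho+\varrho'}(a)\ge e^{-\dist_C^\varrho(a,b)}\,W_C^{\varrho'}(b).
\end{equation}
Throughout Sections~\ref{sec:hierarchy} and~\ref{sec:upper}, let $\Lambda=5\ln n$.

\subsection{Existence of the Hierarchy}

\begin{lemma}\label{lem:hierarchy}
Let $0<\eps\le1$ and let $\cR$ be a nonempty set of $O(\log n)$ radii. There are $d=O(1/\eps)$, $\gamma=O(n^\eps\log^3n)$ and price functions $C_1\ge C_2\ge\dots\ge C_{d+1}$ with the following properties, where $A_0(v)=u(v)$ and $A_i(v)=\Lambda\deg_{C_i}(v)$ for $i\ge 1$.
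\begin{enumerate}
\item Every path $P$ has $C_{d+1}(P)\le1/\Lambda$.
\item For each $0\le i\le d$ and $\varrho\in\cR$, a flow $F_{i,\varrho}$ of length at most $\varrho$ routes the demand $(a,z)\mapsto A_i(a)\mu^\varrho_{C_{i+1}}(a,z)$. For each $i$, the sum $\sum_{\varrho\in\cR}F_{i,\varrho}$ has congestion at most $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|A_i|=\sum_vA_i(v)$. Let $\gamma=8n^\eps\Lambda|\cR|\ln n$ and $d=\lceil\ln(\Lambda|A_0|)/(\eps\ln n)\rceil$. Given price functions $Y_1,\dots,Y_{d+1}$, put $C_i=\sum_{j\ge i}Y_j$ and
\[
\Psi_i=\sum_{\varrho\in\cR}\sum_{a\in V}A_i(a)\ln\frac{n}{W^\varrho_{C_{i+1}}(a)} .
\]
In each term, both factors are nonnegative, continuous and nondecreasing in all the $Y_j$. Call $(Y_j)$ \emph{admissible} if $\gamma|Y_{i+1}|\le\Psi_i$ for all $0\le i\le d$. The zero tuple is admissible.

An admissible tuple has $|Y_{i+1}|\le|A_i|/(8n^\eps\Lambda)$. For $i\ge1$ this is at most $|C_i|/(4n^\eps)$. We claim that $|C_{i+1}|\le2|Y_{i+1}|$, by downward induction on $i$. This is clear for $i=d$. For $i<d$, we have $|C_{i+2}|\le2|Y_{i+2}|\le|C_{i+1}|/2$, and the claim follows from $C_{i+1}=Y_{i+1}+C_{i+2}$. Hence $|C_1|\le|A_0|$ and $|C_{i+1}|\le n^{-\eps}|C_i|$ for $i\geq 1$, so $|C_{d+1}|\le1/\Lambda$. Capacities are at least $1$, so the first property follows. We also see that the admissible tuples form a compact set. Choose one that maximizes $\sum_j|Y_j|$.

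Suppose the second property fails for some $i$, and let $C=C_{i+1}$. By LP duality there is a price function $y$ with
\begin{equation}\label{eq:dual}
\sum_{\varrho,a,z}A_i(a)\,\mu_C^\varrho(a,z)\,\dist_y^\varrho(a,z)>\gamma|y|,
\end{equation}
where terms with $\mu_C^\varrho(a,z)=0$ are omitted. Add $\eta y$ to $Y_{i+1}$ for a small $\eta>0$. Since $\dist^\varrho_{C+\eta y}\ge\dist^\varrho_C+\eta\dist_y^\varrho$, the value $\ln W^\varrho_{C_{i+1}}(a)$ drops by at least
\[
-\ln\sum_z\mu_C^\varrho(a,z)e^{-\eta\dist_y^\varrho(a,z)}
=\eta\sum_z\mu_C^\varrho(a,z)\dist_y^\varrho(a,z)-O(\eta^2).
\]
By \eqref{eq:dual}, $\Psi_i$ grows by more than $\gamma\eta|y|$ if $\eta$ is small enough. No other $\Psi_j$ decreases. So the new tuple is admissible, which contradicts maximality.
\end{proof}

\section{Flow Shortcuts with Length Slack \texorpdfstring{$1+\delta$}{1+delta}}\label{sec:upper}

\begin{theorem}\label{thm:upper}
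Let $0<\eps\le1$ and $0<\delta\le1/2$. Every vertex-capacitated graph has a $(1/\delta)^{O(1/\eps)}$-step flow shortcut with length slack $1+\delta$, congestion slack $O(n^{3\eps}\log^4n/(\eps\delta))$ and size $O(n^{1+\eps}\log^2n/(\eps\delta))$.
\end{theorem}

Note that $\ln n\le n^\eps/\eps$. So for constant $\delta$, the congestion slack is $O(n^{O(\eps)}\log^3n/\eps^2)$, the size is $O(n^{1+O(\eps)}\log n/\eps^2)$ and the number of steps is $2^{O(1/\eps)}$. These are the bounds of \cite[Theorem 5.1]{HLSW25}.

\subsection{The Construction}

Let $s$ be the least power of two with $s\ge102/\delta$, and let $K=e^2n^\eps$. A \emph{scale} is a power of two $\rho\in[1,2nN]$, and we always write $r=s\rho$. Apply Lemma~\ref{lem:hierarchy} with $\cR=\{3\rho:\rho\text{ is a scale}\}$.

Fix a level $0\le i\le d$ and a scale $\rho$, and let $C=C_{i+1}$. Define
\[
\vol_i^\varrho(a)=W^\varrho_C(a)\cdot W^\varrho_{\Lambda C}(a)\in[1,n^2].
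\]
The first factor will control routing and the second will control clustering. A vertex $a$ is \emph{stable} for $(i,\rho)$ if $\ell(a)\le\rho$ and $\vol_i^{3r}(a)\le K\vol_i^\rho(a)$. In that case each of the two factors grows by a factor at most $K$ between the radii $\rho$ and $3r$. A path $P$ is \emph{light} for $(i,\rho)$ if $\ell(P)\le r$ and $C(P)\le1/\Lambda$.

\begin{lemma}\label{lem:hubs}
One can assign a \emph{hub} $\pi(a)\in V$ to every stable vertex $a$ so that
\begin{enumerate}
\item $\dist_C^\rho(a,\pi(a))\le1$, and
\item for every vertex $v$, the stable vertices joined to $v$ by a light path have at most $\omega=O(K\log n)$ distinct hubs.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw independent uniform numbers $\xi_z\in[0,1]$ for $z\in V$. Call $z$ \emph{eligible} for $a$ if $\xi_z\le3\ln n\cdot\mu^\rho_{\Lambda C}(a,z)$, and let $\pi(a)$ be any eligible vertex. One exists except with probability $n^{-3}$. With probability at least $1-1/n$, all $\xi_z$ are at least $n^{-2}$. Then eligibility implies $e^{-\Lambda\dist_C^\rho(a,z)}\ge n^{-5}$, which is the first property.

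Suppose a light path joins $v$ to a stable vertex $a$, so that $\dist^r_{\Lambda C}(a,v)\le1$. By \eqref{eq:triangle} and stability,
\[
e^{-\dist^\rho_{\Lambda C}(a,z)}\le e\cdot e^{-\dist^{2r}_{\Lambda C}(v,z)},
\qquad
W^\rho_{\Lambda C}(a)\ge\frac{W^{3r}_{\Lambda C}(a)}K\ge\frac{W^{2r}_{\Lambda C}(v)}{eK}.
\]
So every $z$ eligible for such an $a$ satisfies $\xi_z\le3e^2K\ln n\cdot\mu^{2r}_{\Lambda C}(v,z)$. These events are independent over $z$, and at most $3e^2K\ln n$ of them occur in expectation. A Chernoff bound and a union bound over $v$ finish the proof.
\end{proof}

For each pair $(i,\rho)$, we add the following to the shortcut $E'$.
\begin{itemize}
\item \emph{Stars.} Each hub $z$ gets a new Steiner vertex $x_z$. Each stable vertex $a$ is joined to $x_{\pi(a)}$ by an edge of length $3\rho$ and capacity $A_i(a)$.
\item \emph{Bridges.} Take distinct hubs $z,z'$ and $h\in\{\rho,2\rho,\dots,s\rho\}$. Consider the light paths of length at most $h$ that join a vertex with hub $z$ to a vertex with hub $z'$. Let $F_{z,z',h}$ be a feasible flow on these paths in which each vertex $a$ is an endpoint of at most $A_i(a)$ units, and which has maximum value subject to this. If this value is positive, join $x_z$ and $x_{z'}$ by an edge with that capacity and length $h+6\rho$.
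\end{itemize}
Each Steiner vertex has length $1$, and its capacity is the total capacity of its edges.

By Lemma~\ref{lem:hubs}, for fixed $(i,\rho)$ each vertex is an endpoint in at most $\omega s$ of the flows $F_{z,z',h}$. So each pair $(i,\rho)$ contributes at most $n+n\omega s$ edges. There are $O(\log n/\eps)$ pairs, which gives the size bound. Theorem~\ref{thm:upper} now follows from the next two lemmas.

\begin{lemma}[Forward Mapping]\label{lem:forward}
The demand of a feasible flow of length $h$ in $G$ is routable in $G\cup E'$ with congestion $1$, length $(1+\delta)h$ and $(1/\delta)^{O(1/\eps)}$ steps.
\end{lemma}

\begin{lemma}[Backward Mapping]\label{lem:backward}
A demand on $V$ routed by a feasible flow of length $h$ in $G\cup E'$ is routable in $G$ with length $h$ and congestion $O(n^{3\eps}\log^4n/(\eps\delta))$.
\end{lemma}

\subsection{Forward Mapping: Proof of Lemma~\ref{lem:forward}}

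We map each flow path to a random walk with the same endpoints. The new flow is the expectation of the result.

\paragraph{Marks.}
Fix a flow path. All its vertices are \emph{$0$-marked}. For $1\le i\le d$, lay out its elements in order on the real line as consecutive half-open intervals of widths $C_i(e)$. Take a uniformly shifted grid of spacing $1/\Lambda$. A vertex is \emph{$i$-marked} if its interval, or that of an incident path edge, contains a grid point. The marks have two properties.
\begin{itemize}
\item[(M1)] A subpath $P$ with no $i$-marked vertex has $C_i(P)\le1/\Lambda$.
\item[(M2)] The expected total value of the flow paths on which $a$ is $i$-marked is at most $A_i(a)$.
\end{itemize}
Property (M2) holds because the flow is feasible and the interval of $e$ contains a grid point with probability at most $\Lambda C_i(e)$.

\paragraph{The Recursion.}
The procedure $\Route(P,i,j)$ takes a subpath $P$ with $C_{i+1}(P)\le1/\Lambda$ and a counter $j\ge0$. If $P$ is a single vertex or $\ell(P)\le s$, it returns $P$. Otherwise let $\rho$ be the scale with $r/2<\ell(P)\le r$. Then $P$ is light for $(i,\rho)$.

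\medskip\noindent\underline{Step 1.}
Let $a$ and $b$ be the first and last vertices of $P$ that are both $i$-marked and stable. Skip this step if there are none. If $a=b$, keep that vertex. Otherwise there are two cases.
\begin{itemize}
\item If $j=0$ or $\ell(P[a,b])\ge\ell(P)/2$, we \emph{jump}: replace $P[a,b]$ by $a,x_{\pi(a)},x_{\pi(b)},b$, using the bridge with the least $h\ge\ell(P[a,b])$. If $\pi(a)=\pi(b)$, no bridge is needed.
\item Otherwise, replace $P[a,b]$ by $\Route(P[a,b],i,j-1)$.
\end{itemize}

\noindent\underline{Step 2.}
The remaining vertices of $P$ form at most two subpaths. Greedily divide them into vertex-disjoint \emph{pieces}, each a single vertex or a subpath of length at most $\rho/8$. Two consecutive pieces and the edge between them have length more than $\rho/8$, so there are at most $16s+2$ pieces. Keep the single vertices. Replace any other piece $P'$ by $\Route(P',i,j)$ if it has an $i$-marked vertex, and by $\Route(P',i-1,j)$ if not. The latter call is valid by (M1).

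\medskip\noindent\underline{Step 3.}
Join the results by the original edges between them.

\paragraph{Progress.}
Let $\vol(P,i)=\max_{v\in P}\vol_i^{6\ell(P)}(v)$. Define the \emph{rank} of a call as
\[
i+\left\lfloor\frac{\ln\vol(P,i)}{\eps\ln n}\right\rfloor\in[0,\,d+2/\eps].
\]
Passing to a subpath does not increase $\vol(P,i)$. Neither does lowering $i$, because the price functions are nested. So the call in Step 1 does not increase the rank.

Every call in Step 2 decreases the rank. This is clear if the level drops. Otherwise $P'$ has an $i$-marked vertex $a'$. This vertex is not stable although $\ell(a')\le\rho$. For every $v\in P'$, \eqref{eq:triangle} and $3r\le6\ell(P)$ therefore give
\[
\vol_i^{6\ell(P')}(v)\le e^2\vol_i^{7\ell(P')}(a')\le e^2\vol_i^\rho(a')<\frac{e^2}{K}\vol_i^{3r}(a')\le n^{-\eps}\vol(P,i).
\]

\begin{claim}
A call $\Route(P,i,j)$ of rank at most $p$ returns a walk with at most $2^j(72s)^{p+1}$ steps and length at most
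\[
\Big(1+\frac{68}s+\frac{34}s\,\Delta(p,j)\Big)\ell(P),
\qquad\text{where }\Delta(p,j)=3^{p+1}(3/4)^j .
\]
\end{claim}

\begin{proof}
We use induction on the recursion. The base case is clear. Step 1 contributes at most half the claimed number of steps. Steps 2 and 3 contribute at most $(16s+2)(2^j(72s)^p+1)$, which is also at most half.

A jump has length at most $\ell(a)+\ell(b)+2+12\rho+h\le\ell(P[a,b])+17\rho$. So it adds at most $34\ell(P)/s$ to the length. If $\ell(P[a,b])\ge\ell(P)/2$, this is at most $68\ell(P[a,b])/s$. The replaced subpaths are disjoint, so all terms with coefficient $68/s$ sum to at most $68\ell(P)/s$.

Measure the remaining excess in units of $34\ell(P)/s$. Step 2 contributes at most $\Delta(p-1,j)=\frac13\Delta(p,j)$. A recursive call in Step 1 contributes at most $\frac12\Delta(p,j-1)=\frac23\Delta(p,j)$. A jump made because $j=0$ contributes at most $1\le\frac23\Delta(p,0)$. The total is at most $\Delta(p,j)$.
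\end{proof}

Let $p=\lfloor d+2/\eps\rfloor$ and apply $\Route(P,d,4(p+1))$ to each flow path $P$. This call is valid by Lemma~\ref{lem:hierarchy}. Since $3(3/4)^4<1$, the length grows by a factor at most $1+102/s\le1+\delta$. The number of steps is $(1/\delta)^{O(1/\eps)}$.

\paragraph{Congestion.}
The output for a flow path uses only original elements of that path, each at most once. So the loads in $G$ do not increase. The subpaths over which one flow path jumps are vertex-disjoint, and the endpoints of a level-$i$ jump are $i$-marked. By (M2), the expected load on a level-$i$ star edge at $a$ is at most $A_i(a)$. For the same reasons, the subpaths replaced by a given bridge form, in expectation, a flow that satisfies all constraints in the definition of $F_{z,z',h}$. So the bridge exists and has enough capacity. The Steiner vertices then have enough capacity too. \qed

\subsection{Backward Mapping: Proof of Lemma~\ref{lem:backward}}

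Fix $(i,\rho)$ and let $C=C_{i+1}$. For a hub $z$, let $\nu_z$ be the distribution $\mu_C^{2\rho}(z,\cdot)$. If $\pi(a)=z$, then Lemma~\ref{lem:hubs}, \eqref{eq:triangle} and stability give
\[
e^{-\dist_C^{2\rho}(z,w)}\le e\cdot e^{-\dist_C^{3\rho}(a,w)},
\qquad
W_C^{2\rho}(z)\ge\frac{W_C^\rho(a)}e\ge\frac{W_C^{3\rho}(a)}{eK}.
\]
Hence
\begin{equation}\label{eq:dominate}
\nu_z(w)\le e^2K\,\mu_C^{3\rho}(a,w)\qquad\text{for all }w\in V.
\end{equation}
A \emph{link} between $a$ and $w$ is a random $(a,w)$-path of $F_{i,3\rho}$, chosen in proportion to its flow value. It is empty if $a=w$.

We map a flow path in $G\cup E'$ to a random walk in $G$ as follows.
\begin{itemize}
\item Replace each Steiner vertex $x_z$ by a random vertex $w_z\sim\nu_z$.
\item Replace a star edge $(a,x_z)$ by a link between $a$ and $w_z$.
\item For a bridge $(x_z,x_{z'})$, pick a path of $F_{z,z',h}$ in proportion to its value, and let $a,b$ be its ends. Replace the bridge by a link from $w_z$ to $a$, this path, and a link from $b$ to $w_{z'}$.
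\end{itemize}
Links have length at most $3\rho$, so no edge is replaced by a longer walk.

Links of type $(i,\rho)$ at $a$ carry at most $(1+\omega s)A_i(a)$ units in total. By \eqref{eq:dominate}, their expected load, summed over $a$, is at most $(1+\omega s)e^2K$ times the load of $F_{i,3\rho}$. The middle paths of a bridge have expected load at most that of the feasible flow $F_{z,z',h}$. By Lemma~\ref{lem:hubs}, each element is used by at most $\omega^2s$ of these flows for each $(i,\rho)$. The total congestion is thus at most
\[
1+(d+1)\big((1+\omega s)e^2K\gamma+|\cR|\,\omega^2s\big)=O\big(n^{3\eps}\log^4n/(\eps\delta)\big).
\]
This proves Lemma~\ref{lem:backward} and Theorem~\ref{thm:upper}. \qed

\section{A Superpolynomial Lower Bound on the Number of Steps}\label{sec:lower}

This section is independent of Sections~\ref{sec:hierarchy} and~\ref{sec:upper} and has its own notation.

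\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for every sufficiently small $\eps>0$. For infinitely many $n$, there is an $n$-vertex undirected vertex-capacitated graph, with unit lengths and integer capacities at most $n$, on which every $t$-step flow shortcut of size at most $n^{1+\eps}$ and congestion slack at most $n^\eps$ satisfies
\[
t\ge(1/\eps)^{c\log(1/\eps)/\log\log(1/\eps)},
\]
whatever its length slack.
\end{theorem}

Let $M$ be a sufficiently large integer, which stays fixed as $n\to\infty$. We write $f\lesssim g$ if $f\le(\log n)^{O_M(1)}g$, and $f\approx g$ if $f\lesssim g\lesssim f$. A plain $O(1)$ is an absolute constant. The hard graph will be a random subgraph of the following network.

\begin{lemma}[Switched Network]\label{lem:network}
There is an integer $T=2^{\Omega(\log^2M/\log\log M)}$ such that the following objects exist for infinitely many $n$:
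\begin{itemize}
\item an $n$-vertex graph $G^*$ with vertex capacities in $[1/n,1]$, edge capacities $1$, and a \emph{root};
\item disjoint sets of edges called \emph{switches} (the edges in no switch are \emph{permanent});
\item a finite set $\Theta$ of \emph{probes}, and for each $\theta\in\Theta$ a set of vertices called \emph{$\theta$-sources}, a vertex set $S_\theta$, and for each vertex $v$ a set $\beta_\theta(v)$ of at most two switches.
\end{itemize}
With $\Gamma=n^{1/M^{14}}$, and with $\Ex_\theta$ denoting the average over $\Theta$, they satisfy the following.
\begin{itemize}
\item[(N1)] For each $\theta$, some flow of value $1$ from the $\theta$-sources to the root has $O_M(1)$ steps and congestion $\lesssim1$.
\item[(N2)] $\Ex_\theta\,u(S_\theta)\lesssim1/\Gamma$.
\item[(N3)] Let $P$ be a path in $G^*-S_\theta$ from a $\theta$-source $v$ to the root, and let $Q$ be a set of fewer than $T$ edges. Then some edge of $P$ outside $Q$ belongs to a switch in $\beta_\theta(w)$, where $w$ is $v$ or an endpoint of an edge of $Q$.
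\item[(N4)] Every switch $b$ has $\Ex_\theta\,u(\{v:b\in\beta_\theta(v)\})\lesssim1/(n\Gamma)$.
\end{itemize}
\end{lemma}

Section~\ref{sec:counting} derives the theorem from this lemma. Sections~\ref{sec:types}--\ref{sec:network} prove the lemma.

\subsection{The Counting Argument: Proof of Theorem~\ref{thm:lower}}\label{sec:counting}

Apply Lemma~\ref{lem:network} with $M=\lfloor\eps^{-1/15}\rfloor$. Then $\Gamma\ge n^{2\eps}$, and $T$ is as large as the theorem requires. Round the capacities up to multiples of $1/n$. This at most doubles them, so (N1)--(N4) remain true. Multiplying all capacities by $n$ at the end makes them integers. All lengths are $1$.

Turn each switch on independently with probability $1/2$. Let $G\subseteq G^*$ consist of the permanent edges and the switches that are on. Each flow path in (N1) lies in $G$ with probability $\Omega_M(1)$. The value of the paths that remain, averaged over $\theta$, is a random variable in $[0,1]$ with mean $\Omega_M(1)$. So for some constant $p=p(M)>0$, it is at least $p$ with probability at least $p$. Call $G$ \emph{rich} in that case.

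Suppose a rich $G$ has a shortcut $E'$ with fewer than $T$ steps, size at most $n^{1+\eps}$ and congestion slack at most $n^\eps$. Scale the remaining flows down to be feasible and apply the forward mapping. We get feasible flows in $G\cup E'$ with fewer than $T$ steps and average value $\gtrsim1$. Each has value at most $1$, because it ends at the root.

Now cap the capacity of each element of the shortcut at $1$, round it down to a multiple of $n^{-4}$, and forget its length. Restoring feasibility costs each flow at most $3n^{1+\eps}n^{-4}$ in value. Up to renaming Steiner vertices, there are only $\exp(O(n^{1+\eps}\log n))$ such \emph{rounded} edge sets. For a threshold $\alpha\gtrsim1$ that depends only on $n$ and $M$, the rounded $E'$ has two properties.
\begin{itemize}
\item It is \emph{useful}: there are feasible flows $F_\theta$ in $G^*\cup E'$ from the $\theta$-sources to the root, with fewer than $T$ steps and average value at least $\alpha$.
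\item It is \emph{sound for $G$}: every demand on $V$ routed by a feasible flow that uses only edges of $E'$ is routable in $G$ with congestion $n^\eps$.
\end{itemize}
Note that usefulness does not depend on $G$.

\begin{claim}\label{clm:sound}
A fixed useful $E'$ is sound for the random graph $G$ with probability at most $\exp(-n\Gamma/(\log n)^{O_M(1)})$.
\end{claim}

\begin{proof}
Fix flows $F_\theta$ that witness usefulness. For a path $P$ of $F_\theta$, let $\beta_\theta(P)$ be the union of $\beta_\theta(v)$ over the original vertices $v$ of $P$. It has at most $2T$ switches. Call $P$ \emph{dark} if all of them are off. Let $J$ be the average over $\theta$ of the total value of the dark paths of $F_\theta$. Then $\Ex J\ge4^{-T}\alpha\gtrsim1$.

Flipping a switch $b$ changes $J$ by at most
\[
c_b=\Ex_\theta\sum_{P:\,b\in\beta_\theta(P)}F_\theta(P).
\]
Feasibility and (N4) give $c_b\lesssim1/(n\Gamma)$. Also $\sum_bc_b\le2T$, so $\sum_bc_b^2\lesssim1/(n\Gamma)$. By the bounded differences inequality, $J\le\Ex J/2$ has at most the claimed probability. It remains to show that soundness implies $J\le\Ex J/2$.

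Suppose $E'$ is sound for $G$, and fix $\theta$. In each path of $F_\theta$, take the maximal subpaths made of $E'$-edges. They are vertex-disjoint and have original endpoints. Over all paths they form a feasible flow, so their demand can be routed in $G$ with congestion $n^\eps$. Substitute this routing, in proportion, for the subpaths. The result is a flow on walks in $G^*$ with congestion at most $1+n^\eps$.

Consider a walk obtained from a dark path $P$, and let $Q$ be the set of $G^*$-edges of $P$. Then $|Q|<T$. Every edge of the walk outside $Q$ lies in $G$, so it belongs to no switch in $\beta_\theta(P)$. By (N3), the walk meets $S_\theta$. Hence, for large $n$,
\[
J\le(1+n^\eps)\,\Ex_\theta\,u(S_\theta)\lesssim n^{-\eps},
\]
which is less than $\Ex J/2$.
\end{proof}

Since $n\Gamma\ge n^{1+2\eps}$, a union bound shows that with probability $1-o(1)$ no useful rounded edge set is sound for $G$. The graph $G$ is rich with probability at least $p$. So some rich $G$ has no shortcut with fewer than $T$ steps, size $n^{1+\eps}$ and congestion slack $n^\eps$. \qed

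\subsection{Typical Tuples}\label{sec:types}

The vertices of $G^*$ will be labeled by tuples of integer vectors with prescribed coordinate statistics. Set
\[
L=\ln M,\qquad\sigma=2\ln L,\qquad d=\lfloor L^2/(10\sigma)\rfloor,\qquad\zeta=M^{-7}.
\]

\paragraph{One Coordinate.}
Let $\varphi(j)=e^{-j^2/M^2}/Z$ be the discrete Gaussian distribution on $\mathbb Z$. Here $Z=(\sqrt\pi+o(1))M$, and the variance is $O(M^2)$. Truncating $\varphi$ and perturbing it slightly gives a symmetric distribution $g$ on $\{-M^2,\dots,M^2\}$ with rational probabilities and $g\le e^\zeta\varphi$.

Let $U$ be uniform on $\{1,\dots,M\}$, and let $\xi_0,\dots,\xi_{d+2}$ have law $g$, all independent. Define
\[
X_j=U+\xi_j,\qquad
Y_i=4X_i-X_{i+1}-X_{i+2}-X_{i+3}-U=4\xi_i-\xi_{i+1}-\xi_{i+2}-\xi_{i+3}.
\]
Thus $Y_i$ has mean zero and is independent of $(U,X_{<i})$. We write $\Ent$ for entropy and $\MI$ for mutual information, in nats. Put
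\[
h=\Ent(\xi_0),\qquad h_Y=\Ent(Y_0),\qquad I_j=\MI(U;X_j\mid X_{<j})=\Ent(X_j\mid X_{<j})-h .
\]

\begin{lemma}\label{lem:entropy}
The following hold.
\begin{itemize}
\item[(E1)] $h\ge\ln Z+\Ex[\xi_0^2]/M^2-\zeta$. Moreover $L\le h\le h_Y\le L+O(1)$ and $I_j=O(1)$.
\item[(E2)] $\Ent(X_j\mid U,X_{<j},Y_i)\ge h-O(1)$ for $i\le j\le i+2$.
\item[(E3)] $\Ent(U\mid X_{\le i})\ge L-\ln L-3$ for $i\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound in (E1) follows from $g\le e^\zeta\varphi$, and it implies $h\ge L$. Also $h_Y\ge\Ent(Y_i\mid U,X_{\le i+2})=h$. The upper bounds hold because an integer random variable with variance $O(M^2)$ has entropy at most $L+O(1)$.

For (E2), note that $\MI(X_j;Y_i\mid U,X_{<j})\le h_Y-\Ent(Y_i\mid U,X_{\le i+2})=h_Y-h$.

For (E3), divide $\{1,\dots,M\}$ into at most $2L$ intervals of diameter at most $M/L$. Let $U'$ be the left end of the interval containing $U$. Since $g$ is symmetric, the relative entropy of $g(\cdot-U)$ with respect to $\varphi(\cdot-U')$ is at most $\zeta+(U-U')^2/M^2\le\zeta+L^{-2}$. Mutual information is at most the expected relative entropy with respect to any fixed reference distribution. Applying this conditionally on $U'$ gives
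\[
\MI(U;X_{\le i})\le\Ent(U')+\MI(U;X_{\le i}\mid U')\le\ln(2L)+(i+1)(\zeta+L^{-2})\le\ln L+3 .\qedhere
\]
\end{proof}

\paragraph{Dimensions.}
Let $L^+=h_Y+1+4\max_jI_j$, so that $L\le L^+\le L+O(1)$. Define
\[
B_0=M,\qquad k_i=\lfloor B_i/L^+\rfloor,\qquad B_{i+1}=B_i-(\sigma+I_i)k_i .
\]
Then $B_{i+1}\ge(1-2\sigma/L)B_i\ge e^{-3\sigma/L}B_i$. By the choice of $d$, we get $B_i\ge\sqrt M$ for all $i\le d+2$. In particular
\[
M\ge k_0\ge k_1\ge\dots\ge k_{d+1}\ge L^+ .
\]

Let $m\to\infty$ through multiples of a common denominator of the joint probabilities of $(U,X_0,\dots,X_{d+2})$. The graph will have $n\approx e^{Mm}$ vertices, so $\lesssim$ hides factors $m^{O_M(1)}$. Level $i$ has dimension $D_i=k_im$. Put
\begin{equation}\label{eq:ni}
n_i=\exp\Big(\sum_{j<i}(\sigma+I_j)D_j\Big)=e^{(M-B_i)m}.
\end{equation}
Since $k_iL^+\le B_i\le(k_i+1)L^+\le k_i(L^++1)$, for $i\le d+1$ we have
\begin{equation}\label{eq:balance}
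n_i\,e^{L^+D_i}\le e^{Mm}\le n_i\,e^{(L^++1)D_i}.
\end{equation}

\paragraph{Typicality.}
Consider a tuple of integer vectors whose lengths are multiples of $m$, where each vector stands for one of the random variables above. Cut each vector into consecutive \emph{blocks} of $m$ coordinates. The tuple is \emph{typical} if for every $k$, the $k$-th blocks of the vectors that have one have, as their joint empirical distribution, exactly the joint law of their variables.

We use the following standard facts from the method of types \cite[Chapter 2]{CK11}. Each is applied block by block.
\begin{itemize}
\item Deleting a vector, or truncating it to fewer blocks, preserves typicality.
\item Permutations of the coordinates inside blocks act transitively on the typical tuples of a given shape. So all of them have the same number of typical extensions to a larger shape, and this number is positive.
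\item Suppose we extend a typical tuple by a vector of length $D$ standing for a variable $X$, and all old vectors have length at least $D$. The number of typical extensions is then $\approx\exp(D\cdot\Ent(X\mid\text{old variables}))$.
\item A vector of independent copies of $X$ is typical with probability $\approx1$, and conditioned on this it is uniform among the typical vectors.
\end{itemize}
Let $\cY_i$ be the set of typical vectors of length $D_i$ for $Y_i$. Then $e^{h_YD_i}\lesssim|\cY_i|\le e^{h_YD_i}$.

\paragraph{Probes.}
Among the typical vectors of length $m$ for $U$, greedily choose a code with Hamming distance at least $m/M^2$. A Hamming ball of that radius has at most $(eM^3)^{m/M^2}\le e^{m/M}$ points. So the code contains at least an $e^{-m/M}$ fraction of these vectors.

Let $\Theta$ consist of all concatenations of $k_0$ codewords. It contains at least an $e^{-m}$ fraction of the typical vectors of length $D_0$ for $U$. Write $\theta^i$ for the prefix of $\theta\in\Theta$ of length $D_i$, and call these prefixes the \emph{$i$-colors}. All $i$-colors have the same Euclidean norm. So with $\tau=m/(4M^2)$, distinct $i$-colors $\chi,\chi'$ satisfy
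\begin{equation}\label{eq:convex}
\ip{\chi}{\chi-\chi'}=\tfrac12\|\chi-\chi'\|^2\ge2\tau .
\end{equation}

\subsection{Sampling the Labels}\label{sec:labels}

\paragraph{Centers, Leaves and Servers.}
There are three kinds of labels.
\begin{itemize}
\item For $0\le i\le d+2$, an \emph{$i$-center} is a typical tuple $(x_0,\dots,x_{i-1})$ for $(X_0,\dots,X_{i-1})$, where $x_j$ has length $D_j$. Its parent is obtained by deleting the last vector.
\item For $0\le i<d$, an \emph{$i$-leaf} is a typical tuple $(x_0,\dots,x_i,z_1,z_2,z_3)$ for $(X_0,\dots,X_{i+3})$, where $x_j$ has length $D_j$ and each $z_j$ has length $D_i$. Its parent is the $(i+3)$-center obtained by deleting $z_3$ and truncating $z_1,z_2$ to lengths $D_{i+1},D_{i+2}$.
\item For $0\le i<d$, an \emph{$i$-server} is a pair $(c,y)$ of an $i$-center $c$ and a vector $y\in\cY_i$.
\end{itemize}
The centers and leaves form a tree, whose top is the empty tuple. A center or leaf is \emph{active} for $\theta$ if it stays typical when $\theta$ is added to it, standing for $U$. Ancestors of active labels are active.

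An $i$-leaf \emph{accepts} an $i$-color $\chi$ if it stays typical when $\chi$ is added. Its \emph{$\chi$-target} is then the $i$-server
\begin{equation}\label{eq:target}
\big((x_0,\dots,x_{i-1}),\ \ 4x_i-z_1-z_2-z_3-\chi\big).
\end{equation}
The second entry lies in $\cY_i$ by the definition of $Y_i$. Checking block by block, we see that
\begin{equation}\label{eq:active}
\text{an $i$-leaf is active if and only if it accepts $\theta^i$ and $(x_0,\dots,x_i)$ is active.}
\end{equation}

\paragraph{Sampling.}
A $j$-center with $j\le d+1$ has $\approx e^{(h+I_j)D_j}$ children that are centers. If it is active, then $\approx e^{hD_j}$ of them are active. An active $(i+3)$-center has $\gtrsim e^{hD_i}$ active children that are leaves. By transitivity, none of these numbers depends on the probe or on the particular center. Let
\[
a_j=e^{\sigma D_j},\qquad b_i=\frac{|\cY_i|\,e^{D_i}}{a_ia_{i+1}a_{i+2}} .
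\]
For large $M$ and $m$, we have $e^m\le a_j\le e^{(h-1)D_j}$ and $e^m\le b_i\le e^{(h-1)D_i}$.

Keep the empty tuple, and keep the other centers and leaves independently at random. All $(j+1)$-centers have the same probability of being kept, chosen so that an active $j$-center has in expectation $a_j$ kept active children that are centers. Likewise, the probability for $i$-leaves is chosen so that an active $(i+3)$-center has in expectation $b_i$ kept active children that are leaves. A center or leaf \emph{survives} if it and all its ancestors are kept. A server $(c,y)$ survives if $c$ does.

\paragraph{Capacities and Cuts.}
Let $u_i=1/(a_0\cdots a_{i-1})$. The capacities of an $i$-center, an $i$-server and an $i$-leaf are, respectively,
\[
u_i,\qquad\frac{u_i}{|\cY_i|},\qquad\frac{u_{i+3}}{b_i}=\frac{u_i}{|\cY_i|\,e^{D_i}} .
\]
By \eqref{eq:ni} and \eqref{eq:balance}, they all lie in $[e^{-Mm},1]$. The following labels are \emph{cut} by $\theta$:
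\begin{itemize}
\item the $i$-servers $(c,y)$ with $c$ active and $\ip{\theta^i}{y}\ge\tau$;
\item the $i$-leaves with $(x_0,\dots,x_i)$ active and $\ip{\theta^i}{z_1+z_2+z_3}\ge3\|\theta^i\|^2+\tau$.
\end{itemize}

\begin{lemma}\label{lem:sampling}
For large $m$, some outcome of the sampling satisfies the following.
\begin{itemize}
\item[(S1)] For every $\theta$ and every active center, the number of its kept active children of each kind is within a factor $2$ of its expectation.
\item[(S2)] For every $\theta$, each $i$-server is the $\theta^i$-target of $\lesssim e^{D_i}$ surviving active $i$-leaves.
\item[(S3)] The number of surviving labels is $\lesssim e^{Mm}$.
\item[(S4)] On average over $\theta$, the surviving labels cut by $\theta$ have total capacity $\lesssim e^{-m/M^{12}}$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $e^{O_M(m)}$ labels and probes. A binomial variable with mean at least $e^m$ is within a factor $2$ of its mean, except with probability $\exp(-\Omega(e^m))$. So (S1) holds with probability $1-o(1)$. We show the same for (S2). For (S3) and (S4) it then suffices to bound the expectations, by Markov's inequality.

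\medskip\noindent\underline{Proof of (S2).}
Fix $\theta$ and an active $i$-center $c$, and condition on the survival of $c$. The expected number of surviving active $i$-leaves below $c$ is $a_ia_{i+1}a_{i+2}b_i=|\cY_i|e^{D_i}$.

An active leaf can have $\theta^i$-target $(c,y)$ only if $(\theta,c,y)$ is typical. Since $Y_i$ is independent of $(U,X_{<i})$, there are $\approx|\cY_i|$ such vectors $y$. Fix one. Call the active leaves with target $(c,y)$, and their ancestors, \emph{relevant}. These leaves are exactly the typical extensions of $(\theta,c,y)$, so their number does not depend on $y$. Hence in expectation $\approx e^{D_i}$ relevant leaves survive.

For each $i\le j\le i+3$, all relevant $j$-centers have the same number of relevant children. For $j\le i+2$, this number is $\gtrsim e^{(h-O(1))D_j}$ by (E2). Each of these children is kept with probability $\approx e^{(\sigma-h)D_j}$, so at least $e^m$ are kept in expectation. With probability $1-\exp(-\Omega(e^m))$, none of these counts exceeds twice its mean. Given such an outcome for the centers, the number of surviving relevant leaves is binomial with mean at most $8$ times its original expectation. A Chernoff bound makes it $\lesssim e^{D_i}$ with probability $1-\exp(-\Omega(e^m))$. A union bound gives (S2).

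\medskip\noindent\underline{Proof of (S3).}
The expected number of surviving $i$-centers is $\approx n_i\le e^{Mm}$. Each $i$-center with $i<d$ has $|\cY_i|$ servers. It has $\approx e^{(4h+I_i+\dots+I_{i+3})D_i}$ descendants that are $i$-leaves, while an active $i$-center has $\approx e^{4hD_i}$ active ones. All $i$-leaves survive with the same probability. So the expected number of surviving $i$-leaves and $i$-servers is
\[
\lesssim n_i\,|\cY_i|\,e^{D_i}\,e^{(I_i+\dots+I_{i+3})D_i}\le n_i\,e^{L^+D_i}\le e^{Mm}.
\]

\noindent\underline{Proof of (S4).}
Fix $\theta$ and $i$, and write $\chi=\theta^i$. The surviving servers of active $i$-centers have expected total capacity $1$. So for servers it suffices to bound the fraction of $y\in\cY_i$ with $\ip\chi y\ge\tau$. Let $y$ have independent coordinates distributed as $Y_i$. Then $\ip\chi y$ is a sum of $D_i\le Mm$ independent mean-zero terms in $[-7M^3,7M^3]$, and
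\[
\Pr[\ip\chi y\ge\tau]\le\exp\Big(-\frac{2\tau^2}{Mm\,(14M^3)^2}\Big)=\exp\Big(-\frac m{1568M^{11}}\Big)\le e^{-m/M^{12}}.
\]
Conditioning on $y\in\cY_i$ increases this by a factor $\lesssim1$.

The surviving active $i$-leaves also have expected total capacity $1$. Each active $(i+1)$-center has $\approx e^{3hD_i}$ active $i$-leaves below it, and we compare this with the number of cut $i$-leaves below it. Every $i$-leaf has $\|z_j\|^2=\|\chi\|^2+D_i\Ex[\xi_0^2]$ by typicality. So a cut leaf satisfies
\[
\sum_{j=1}^3\|z_j-\chi\|^2\le3D_i\Ex[\xi_0^2]-2\tau .
\]
Consider the product of $3D_i$ copies of $\varphi$, centered at $(\chi,\chi,\chi)$. By (E1), it gives each such triple $(z_1,z_2,z_3)$ probability at least $\exp(-3D_i(h+\zeta)+2\tau/M^2)$. The number of these triples is therefore at most
\[
e^{3hD_i}\exp\big(3\zeta D_i-2\tau/M^2\big)\le e^{3hD_i}\exp\Big(\frac{3m}{M^6}-\frac m{2M^4}\Big)\le e^{3hD_i}\,e^{-m/M^{12}}.
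\]
Summing over the levels and averaging over $\theta$ gives (S4).
\end{proof}

\subsection{The Network: Proof of Lemma~\ref{lem:network}}\label{sec:network}

Fix an outcome from Lemma~\ref{lem:sampling} and discard the labels that do not survive.

\paragraph{Gadgets.}
For an $i$-center $c$ with $i\le d+1$, we define the \emph{gadget} of $c$, which has \emph{level} $i$. It has a root labeled $c$, and one \emph{terminal} for each child of $c$ that is a center. If $i\ge d$, the root is joined to the terminals by permanent edges, and there is nothing else. If $i<d$, the gadget is built as follows.
\begin{enumerate}
\item For each terminal $v$, add a fresh copy of the gadget of its label, with $v$ as the root.
\item For each terminal $v'$ of a copy from item 1, add a fresh copy of the gadget of its label, with $v'$ as the root.
\item Each terminal $v''$ of a copy from item 2 is labeled by an $(i+3)$-center. For each $i$-leaf that is a child of this center, add a vertex $z$ with that label and join it to $v''$ by a permanent edge. We call $(v,v',v'')$ the \emph{chain} of $z$.
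\item Add a vertex for each $i$-server $(c,y)$ and join it to the root by a permanent edge.
\item For each vertex $z$ from item 3 and each $i$-color $\chi$ that it accepts, join $z$ to its $\chi$-target by an edge of color $\chi$. This edge belongs to the switch $(v,\chi)$, where $v$ is the first vertex in the chain of $z$.
\end{enumerate}
A vertex is a terminal of at most one gadget copy, so the name $(v,\chi)$ is unambiguous.

Let $G^*$ be the gadget of the empty tuple. A vertex takes its capacity from its label, and it is active or cut if its label is. In a gadget, a given label occurs in at most one copy from item 1 and at most one copy from item 2. So each label occurs $O_M(1)$ times in $G^*$. By (S3), after adding isolated vertices of capacity $1$ we have $e^{Mm}\le n\lesssim e^{Mm}$. All capacities then lie in $[1/n,1]$, and $\Gamma\le e^{m/M^{12}}$ for large $m$.

The $\theta$-sources are the active terminals of the top gadget. Let $S_\theta$ be the set of vertices cut by $\theta$. For a $\theta$-source $v$, let $\beta_\theta(v)=\{(v,\theta^0)\}$. For an active $i$-leaf vertex $z$ with chain $(v,v',v'')$, let
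\[
\beta_\theta(z)=\{(v',\theta^{i+1}),\ (v'',\theta^{i+2})\},
\]
omitting a pair if its level is at least $d$. All other sets $\beta_\theta(\cdot)$ are empty.

Property (N2) follows from (S4). We verify the other three.

\paragraph{The Flow (N1).}
For an active terminal $v$ of a level-$i$ gadget, we define a random path from $v$ to the root of that gadget. If $i\ge d$, it is a single edge. Otherwise choose, uniformly and in turn, an active terminal $v'$ of the copy that item 1 attaches to $v$, an active terminal $v''$ of the copy that item 2 attaches to $v'$, and an active leaf $z$ that item 3 attaches to $v''$. Go from $v$ to $v'$ along the reversed random path of $v'$, and from $v'$ to $v''$ along the reversed random path of $v''$. Continue to $z$, to its $\theta^i$-target, and to the root.

Starting from a uniformly random $\theta$-source, this gives a flow of value $1$ with $O_M(1)$ steps. A center or leaf at a given position of the path is generated by descending the tree of labels from the top, choosing a uniform active child of the required kind each time. By (S1), any particular label appears there with probability at most $2^{d+3}$ times its capacity. A server on the path is the target of such a leaf. Its capacity is $e^{D_i}$ times that of a leaf, so by (S2) it appears with probability $\lesssim$ its capacity. The congestion is thus $\lesssim1$.

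\paragraph{Unavoidable Switches (N3).}
Let $T_d=T_{d+1}=0$ and $T_i=T_{i+1}+T_{i+2}+1$ for $i<d$. Put $T=T_0$. Then $T\ge2^{\lfloor d/2\rfloor}=2^{\Omega(\log^2M/\log\log M)}$. Property (N3) is the case $i=0$ of the following claim.

\begin{claim}
Let $v$ be an active terminal of a level-$i$ gadget. Let $P$ be a path in this gadget from $v$ to its root that avoids $S_\theta$, and let $Q$ be a set of fewer than $T_i$ edges of the gadget. Then some edge of $P$ outside $Q$ belongs to the switch $(v,\theta^i)$, or to a switch in $\beta_\theta(w)$ for an endpoint $w$ of an edge of $Q$.
\end{claim}

\begin{proof}
We use downward induction on $i$. For $i\ge d$ there is no such $Q$, so let $i<d$. The path must visit a server from item 4. Let $(c,y)$ be the first one. It is entered from a leaf $z$ along an edge $e$ of some color $\chi$. The parts of the gadget that hang from different terminals are connected only through these servers, so the chain of $z$ has the form $(v,v',v'')$.

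Since $v$ is active and $\Ex[UX_i]=\Ex[U^2]$, we have $\ip{\theta^i}{x_i}=\|\theta^i\|^2$. Neither $z$ nor $(c,y)$ is cut, so \eqref{eq:target} gives
\[
\tau>\ip{\theta^i}{y}=4\|\theta^i\|^2-\ip{\theta^i}{z_1+z_2+z_3}-\ip{\theta^i}{\chi}>\ip{\theta^i}{\theta^i-\chi}-\tau .
\]
By \eqref{eq:convex}, $\chi=\theta^i$. So $e$ belongs to the switch $(v,\theta^i)$, and we are done if $e\notin Q$.

Suppose $e\in Q$. By \eqref{eq:active}, $z$ is active, and hence so are $v'$ and $v''$. Once the servers of item 4 are removed, each copy from item 2 and each leaf from item 3 is attached to the rest at a single vertex. So $P$ begins with a path from $v$ to $v'$ inside the level-$(i+1)$ copy, followed by a path from $v'$ to $v''$ inside the level-$(i+2)$ copy.

These two copies are edge-disjoint and do not contain $e$, and $|Q\setminus\{e\}|<T_{i+1}+T_{i+2}$. So the first copy has fewer than $T_{i+1}$ edges of $Q$, or the second has fewer than $T_{i+2}$. Apply the induction hypothesis to the reversed subpath in that copy. This proves the claim, because the switch $(v',\theta^{i+1})$ or $(v'',\theta^{i+2})$ that may arise lies in $\beta_\theta(z)$, and $z$ is an endpoint of $e\in Q$.
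\end{proof}

\paragraph{The Influence of a Switch (N4).}
Consider a switch $(v,\chi)$ of a level-$i$ gadget, so that $v$ is labeled by an $(i+1)$-center. It lies in a set $\beta_\theta(w)$ only if $v$ is active and $\theta^i=\chi$. In that case, the vertices $w$ are either $v$ alone, or active leaves of one gadget copy whose labels are children or grandchildren of the label of $v$. By (S1), their total capacity is at most $4u_{i+1}$.

First let $\theta$ be uniform among \emph{all} typical vectors of length $D_0$ for $U$. Each such vector activates a fraction
\[
\approx\exp\Big(-\sum_{j\le i}I_jD_j\Big)=\frac1{u_{i+1}n_{i+1}}
\]
of all $(i+1)$-centers, counted before sampling. By transitivity, this is also the probability that $v$ is active. Conditioned on that event, $\theta^i$ is uniform on $\approx\exp(D_i\Ent(U\mid X_{\le i}))$ vectors. Restricting $\theta$ to $\Theta$ increases probabilities by a factor at most $e^m$.

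Now use (E3), the bound $n_{i+1}\ge n_ie^{\sigma D_i}$, and \eqref{eq:balance}. They give
\begin{align*}
\Ex_\theta\,u\big(\{w:(v,\chi)\in\beta_\theta(w)\}\big)
&\lesssim\frac{e^m\,e^{-(L-\ln L-3)D_i}}{n_{i+1}}\\
&\le e^{m-Mm}\exp\big((L^++4-L+\ln L-\sigma)D_i\big).
\end{align*}
Since $\sigma=2\ln L$ and $L^+=L+O(1)$, the coefficient of $D_i$ is $O(1)-\ln L$. This is at most $-2$ for large $M$. As $D_i\ge m$, the right side is at most $e^{-Mm-m}\lesssim1/(n\Gamma)$. This proves (N4) and completes the proof of Lemma~\ref{lem:network}. \qed

\end{document}
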